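\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{On the densities that force rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $t\ge2$, and let $F_i\subseteq\binom{[n]}{k_i}$ for $i\in[t]$, where each $k_i$ is linear in $n$ and $n\ge k_1+\cdots+k_t$. We show that if these hypergraphs have no rainbow matching, then there is a bounded set $J$ such that all their sections over $J$ can be replaced by threshold hypergraphs on one common bounded set, creating no rainbow matching and changing the sizes of the sections only slightly. This reduces the asymptotic rainbow matching problem, for arbitrary densities and up to perfect matchings, to a problem on boundedly many vertices. When no bounded set of vertices affects the densities $\mu_i$, we solve the problem: with $p_i=k_i/n$, a rainbow matching exists as soon as
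\[
\sum_{i=1}^t\sqrt{p_i(1-p_i)}\,\Phi^{-1}(\mu_i-o(1))\ge0,
\]
where $\Phi$ is the normal distribution function. This condition is sharp for $n=(1+o(1))\sum_i k_i$. In particular, density $1/2+o(1)$ forces a rainbow perfect matching in vertex-transitive hypergraphs when $n=\sum_ik_i$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and regard a \emph{$k$-graph} on a finite set $X$ as a subset $F$ of $\binom Xk$. Its \emph{density} is $\mu(F)=|F|/\binom{|X|}k$. For $S\subseteq J\subseteq X$, the \emph{section}
\[
F(S,J)=\{e\setminus J: e\in F,\ e\cap J=S\}
\]
is a $(k-|S|)$-graph on $X\setminus J$. Let $\cF=\{F_1,\ldots,F_t\}$, where $F_i\subseteq\binom{[n]}{k_i}$ and $n\ge\sum_ik_i$. A \emph{rainbow matching} of $\cF$ consists of pairwise disjoint edges $e_i\in F_i$, $i\in[t]$. Among all tuples $(A_1,\ldots,A_t)$ of pairwise disjoint subsets of $[n]$ with $|A_i|=k_i$, the proportion of rainbow matchings is denoted by $\rho(\cF)$.

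Erd\H{o}s \cite{Er65} conjectured that a $k$-graph on $n\ge kt$ vertices without $t$ disjoint edges has at most
\[
M(n,k,t)=\max\left\{\binom nk-\binom{n-t+1}k,\ \binom{kt-1}k\right\}
\]
edges. The rainbow form of the problem is due to Aharoni and Howard \cite{AH} and Huang, Loh and Sudakov \cite{HLS}. Erd\H{o}s's conjecture was recently proved by Chi, Sun and Wang \cite{CSW} for fixed $k$ and large $t$, and by Iarovikova et al.\ \cite{IKK} for all large $n$. Independently, Ling \cite{Ling} obtained the rainbow form.

\begin{theorem}[Ling]\label{ling}
There is a constant $K_0$ such that, if $k,t\ge2$, $k+t\ge K_0$, $n\ge kt$, and $F_1,\ldots,F_t\subseteq\binom{[n]}k$ have no rainbow matching, then $\min_i|F_i|\le M(n,k,t)$.
\end{theorem}

Stability theorems describe the families whose sizes are close to this bound. Lu, Wang and Yu \cite{LWY} proved one for different uniformities $k_i\le k$, large $t$ and $n>2kt$, and their paper was the starting point of this work. For equal uniformities, stability is now known down to $n=kt$; see Chi, Lu, Sun and Wang \cite{CLSW} and Ling \cite{Ling}. Keevash, Lifshitz, Long and Minzer \cite{KLLM} treated different uniformities when $n$ exceeds their sum by a large constant factor.

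We consider the underlying general question: \emph{which density vectors $(\mu(F_1),\ldots,\mu(F_t))$ are possible without a rainbow matching, and which constructions account for them?} For $t=2$ the Kruskal--Katona theorem gives the answer. For fixed $t\ge3$, the main tool has been approximation by \emph{juntas}, that is, by hypergraphs in which membership depends on boundedly many vertices. If $n\ge(1+\varepsilon)kt$, then a $k$-graph without $t$ disjoint edges is almost contained in a junta with the same property; see Dinur and Friedgut \cite{DF}, Friedgut and Regev \cite{FR} and Lifshitz \cite{Li}. This fails for $n=kt$, where divisibility and majority conditions give dense examples that are far from all juntas.

Our main result is a substitute that holds for every $n\ge\sum_ik_i$. For disjoint $J,H\subseteq[n]$ and $\theta:2^J\to\mathbb R\cup\{\infty\}$, let
\[
T_k(J,H,\theta)=\left\{e\in\binom{[n]}k:\ |e\cap H|\ge\theta(e\cap J)\right\}.
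\]

\begin{theorem}\label{main}
For every $t\ge2$ and $\varepsilon>0$ there exists $C$ with the following property. Let $n\ge C$, let $k_1,\ldots,k_t\ge\varepsilon n$ with $\sum_ik_i\le n$, and let $F_i\subseteq\binom{[n]}{k_i}$. Suppose that $\cF=\{F_1,\ldots,F_t\}$ has no rainbow matching, or just that $\rho(\cF)<n^{-C}$. Then there are disjoint sets $J,H$ of size at most $C$ and hypergraphs $G_i=T_{k_i}(J,H,\theta_i)$ such that
\begin{itemize}
\item[(i)] $\{G_1,\ldots,G_t\}$ has no rainbow matching; and
\item[(ii)] $\sum_{S\subseteq J}\big||F_i(S,J)|-|G_i(S,J)|\big|\le\varepsilon\binom n{k_i}$ for all $i\in[t]$.
\end{itemize}
In particular, $|\mu(F_i)-\mu(G_i)|\le\varepsilon$ for all $i\in[t]$.
\end{theorem}

Thus, once boundedly many vertices have been distributed, no obstruction to a rainbow matching permits larger densities than a shortage of vertices in a single set $H$. Our second theorem makes this quantitative. Following \cite{Li}, call $F$ \emph{$(m,\delta)$-regular} if $|\mu(F(S,J))-\mu(F)|\le\delta$ whenever $S\subseteq J$ and $|J|\le m$. Let $\Phi$ be the standard normal distribution function, and put $\sigma(p)=\sqrt{p(1-p)}$.

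\begin{theorem}\label{regular}
For every $t\ge2$ and $\varepsilon>0$ there exist $m,n_0$ and $\delta>0$ with the following property. Let $n\ge n_0$, let $k_1,\ldots,k_t\ge\varepsilon n$ with $\sum_ik_i\le n$, and let $F_i\subseteq\binom{[n]}{k_i}$ be $(m,\delta)$-regular with $\mu(F_i)>\varepsilon$. If
\begin{equation}\label{eb}
\sum_{i=1}^t\sigma(k_i/n)\,\Phi^{-1}\big(\mu(F_i)-\varepsilon\big)\ge0,
\end{equation}
then $\cF=\{F_1,\ldots,F_t\}$ has a rainbow matching. In fact, $\rho(\cF)\ge\delta$.
\end{theorem}

Condition (\ref{eb}) is asymptotically sharp at every density vector when $n=(1+o(1))\sum_ik_i$. Indeed, let $k_i/n\to p_i$ with $\sum_ip_i=1$, and suppose that $\sum_i\sigma(p_i)\Phi^{-1}(\mu_i)<0$. Take an $h$-set $H$, and let $F_i$ consist of the $k_i$-sets $e$ with
\[
|e\cap H|\ge p_ih-\sigma(p_i)\Phi^{-1}(\mu_i)\sqrt h .
\]
The thresholds sum to more than $h$, so there is no rainbow matching. If $h$ and then $n$ are taken large, the central limit theorem shows that $F_i$ is $(m,\delta)$-regular, with density as close to $\mu_i$ as we wish.

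Theorem \ref{regular} says how far below the extremal density stability persists. If all densities exceed $1/2+\varepsilon$, then the absence of a rainbow matching forces a bounded set of vertices to affect some $F_i$ noticeably. Below $1/2$ this is false. Symmetric hypergraphs have no such sets, which gives a Dirac-type theorem.

\begin{coro}\label{transitive}
Let $t\ge2$ and $\varepsilon>0$, let $n$ be sufficiently large, and let $k_1,\ldots,k_t\ge\varepsilon n$ with $\sum_ik_i=n$. If each $F_i\subseteq\binom{[n]}{k_i}$ is vertex-transitive and $\mu(F_i)\ge1/2+\varepsilon$, then $[n]$ has a partition $e_1\cup\cdots\cup e_t$ with $e_i\in F_i$.
\end{coro}

The constant $1/2$ cannot be lowered for any $t$. To see this, let all $k_i$ be even, and let $F_i$ consist of the $k_i$-sets $e$ with $|e\cap[n/2]|\equiv a_i\pmod 2$, where $\sum_ia_i\not\equiv n/2\pmod 2$.

Theorem \ref{main} also yields a counting version of Theorem \ref{ling}.

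\begin{coro}\label{count}
For every $t\ge2$ and $\varepsilon>0$ there exists $C$ such that, if $n\ge C$, $\varepsilon n\le k\le n/t$, and $F_1,\ldots,F_t\subseteq\binom{[n]}k$ each have more than $M(n,k,t)+\varepsilon\binom nk$ edges, then $\rho(\cF)\ge n^{-C}$.
\end{coro}

A polynomial loss is necessary: for $t\ge3$, small $\varepsilon$ and large $n=kt+1$, the hypergraphs $F_i=\binom{[kt]}k$ satisfy the hypothesis, and $\rho(\cF)=1/n$.

Theorem \ref{regular} is a discrete counterpart of the Gaussian Brunn--Minkowski inequality of Ehrhard \cite{Eh} and Borell \cite{Bo}. The usual passage from Gaussian to discrete inequalities is Mossel's invariance principle \cite{Mo}. It requires correlation less than one, whereas each part of a partition is determined by the others. Shifting is not available either, since it destroys regularity. We argue directly with a random partition and do not use the Gaussian inequality.

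In Section 2, we reduce to \emph{smooth} hypergraphs, whose densities change slowly when vertices are exposed in random order. In Section 3, we show that after most vertices have been exposed, with probability bounded away from zero, all remaining densities are positive and two of them sum to more than one. In Section 4, we complete the matching for smooth hypergraphs. The results above are deduced in Section 5, and Section 6 contains a conjecture.

\section{Reductions}

Let $F\subseteq\binom{[n]}k$. Choose $A\in\binom{[n]}k$ and an ordering $v_1,\ldots,v_n$ of $[n]$ uniformly and independently, and put
\[
R_j=\{v_1,\ldots,v_j\},\qquad M_j=\mu(F(A\cap R_j,R_j)).
\]
Then $M_j$ is the conditional probability that $A\in F$ after $j$ vertices have been exposed, so $(M_j)$ is a martingale. We say that $F$ is \emph{$\beta$-smooth} if, with probability at least $1-\beta$,
\[
|M_j-M_{j-1}|\le\beta\quad\text{for all }1\le j\le(1-\beta)n .
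\]
This property becomes stronger as $\beta$ decreases. In this section we find a bounded set over which almost all sections are smooth.

Let $\pi_j=(k-|A\cap R_{j-1}|)/(n-j+1)$ be the conditional probability that $v_j\in A$. Hoeffding's inequality for sampling without replacement \cite{Ho} and a union bound give the following.

\medskip
\noindent\textbf{Observation 1:} With probability at least $1-2n\exp(-2n^{1/3})$, for all $j\in[n]$ we have $\big||A\cap R_j|-jk/n\big|\le n^{2/3}$ and $|\pi_j-k/n|\le n^{2/3}/(n-j+1)$.
\medskip

Fix $\zeta>0$, and let $p\in[\zeta,1-\zeta]$. We identify sets with points of $\{0,1\}^n$ and use the $p$-biased product measure, with norms $\|\cdot\|_q$. Every function has an expansion $f=\sum_T\hat f(T)\chi_T$ in the orthonormal basis $\chi_T(x)=\prod_{v\in T}(x_v-p)/\sigma(p)$. Its conditional expectation given the coordinates in $R$ is $f_R=\sum_{T\subseteq R}\hat f(T)\chi_T$. Define
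\[
I_v(f)=\sum_{T\ni v}2^{-|T|}\hat f(T)^2 .
\]
We need the biased form of Bonami's inequality (see \cite[Theorem 10.21]{OD}).

\begin{theorem}[Hypercontractivity]\label{bonami}
If $\hat f(T)=0$ for all $|T|>d$, then $\|f\|_4^4\le(9/\zeta)^d\|f\|_2^4$.
\end{theorem}

By Stirling's formula, there is $K=K(\zeta)\ge1$ such that $\PP(\mathrm{Bin}(N,p)=j)$ is always at most $K/\sqrt N$, and is at least $1/(K\sqrt N)$ when $N\ge K$ and $|j-pN|\le\sqrt N$. We represent $F\subseteq\binom{[n]}k$ by $f=\sqrt n\,\mathbf 1_F$. As $f$ is supported on one layer,
\begin{equation}\label{sup}
0\le f_R\le K\sqrt{n/(n-|R|)}\quad\text{for } R\ne[n].
\end{equation}
Let $R$ contain each vertex independently with a fixed probability $q<1$. Then $n-|R|\ge(1-q)n/2$ except with exponentially small probability, and always $f_R^2\le n$. Hence, for large $n$,
\begin{equation}\label{energy}
\sum_Tq^{|T|}\hat f(T)^2=\EE_R\|f_R\|_2^2\le\frac{3K^2}{1-q}.
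\end{equation}

The next lemma says that small influences give small martingale steps. On the cube, Eldan, Wigderson and Wu \cite{EWW} used hypercontractivity for a similar purpose.

\begin{lemma}\label{influence}
For all $\zeta,\beta\in(0,1/2]$ there exists $\alpha>0$ such that the following holds for large $n$. Let $p\in[\zeta,1-\zeta]$, $|k-pn|\le\sqrt n$, $F\subseteq\binom{[n]}k$ and $f=\sqrt n\,\mathbf 1_F$. If $I_v(f)\le\alpha$ for all $v$, then $F$ is $\beta$-smooth.
\end{lemma}

\pf Let $N=\lfloor(1-\beta)n\rfloor$, and let $g$ be $\sqrt n$ times the indicator of $\binom{[n]}k$. Write $f_j=f_{R_j}$ and $g_j=g_{R_j}$. Given the ordering, the law of $A\cap R_j$ has density $g_j/g_0$ with respect to the $p$-biased measure, and $M_j=f_j(A)/g_j(A)$. We have $g_0\ge1/K$, so (\ref{sup}) gives
\begin{equation}\label{ratio}
g_N/g_0\le K^2\beta^{-1/2}.
\end{equation}

The probability that $g_j(A)<\beta g_0/4$ for some $j\le N$ is at most $\beta/4$. Indeed, the events that $j$ is the first such index are disjoint, and each has probability at most $\beta/4$ times its $p$-biased measure. Moreover, $g_j(A)/g_{j-1}(A)$ equals $\pi_j/p$ or $(1-\pi_j)/(1-p)$. By Observation 1, with probability $1-o(1)$ these ratios are $1+o(1)$ for all $j\le N$. Since
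\[
M_j-M_{j-1}=\frac{f_j-f_{j-1}}{g_{j-1}}+M_j\left(1-\frac{g_j}{g_{j-1}}\right),
\]
outside an event of probability $\beta/4+o(1)$ the inequality $|M_j-M_{j-1}|>\beta$ implies $|f_j-f_{j-1}|\ge\tau:=\beta^2/(8K)$. By (\ref{ratio}), it now suffices to prove that, under the $p$-biased measure and a random ordering,
\begin{equation}\label{goal}
\PP\Big(\max_{j\le N}|f_j-f_{j-1}|\ge\tau\Big)\le\frac{\beta^{3/2}}{2K^2}.
\end{equation}

We have $f_j-f_{j-1}=\sum_{v_j\in T\subseteq R_j}\hat f(T)\chi_T$. Write this as $L_j+Q_j$, where $L_j$ consists of the terms with $|T|\le d$. Each $T$ occurs for at most one $j$, and $\PP(T\subseteq R_N)\le(1-\beta)^{|T|}$. Thus (\ref{energy}) with $q=1-\beta/2$ gives
\[
\sum_{j\le N}\EE\, Q_j^2\le\sum_{|T|>d}(1-\beta)^{|T|}\hat f(T)^2\le\left(\frac{1-\beta}{1-\beta/2}\right)^d\frac{6K^2}\beta .
\]
For every ordering, $\|L_j\|_2^2\le2^d\alpha$, and $\sum_j\|L_j\|_2^2\le2^d\cdot6K^2$ by (\ref{energy}) with $q=1/2$. So Theorem \ref{bonami} gives $\sum_j\EE L_j^4\le6K^2(36/\zeta)^d\alpha$. By Markov's inequality, the left side of (\ref{goal}) is at most
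\[
\frac4{\tau^2}\sum_{j\le N}\EE\, Q_j^2+\frac{16}{\tau^4}\sum_{j\le N}\EE L_j^4 .
\]
Choosing first $d$ large and then $\alpha$ small proves (\ref{goal}). \qed

We now adapt the energy increment argument of Jones \cite{Jo} to uniform hypergraphs.

\begin{lemma}\label{sections}
For all $t$ and $\zeta,\beta\in(0,1/2]$ there exists $C_0$ such that the following holds for large $n$. If $F_i\subseteq\binom{[n]}{k_i}$ and $\zeta\le k_i/n\le1-\zeta$ for $i\in[t]$, then there is a set $J$ with $|J|\le C_0$ such that, for each $i$ and uniformly random $A_i\in\binom{[n]}{k_i}$,
\[
\PP\big(F_i(A_i\cap J,J)\text{ is $\beta$-smooth}\big)\ge1-\beta .
\]
\end{lemma}

\pf Take $\alpha$ from Lemma \ref{influence}. For each $i$, let $f=\sqrt n\,\mathbf 1_{F_i}$, use the bias $p=k_i/n$, and define
\[
\mathcal E_i(J)=\sum_T2^{-|T\setminus J|}\hat f(T)^2=\EE_R\|f_{J\cup R}\|_2^2,
\]
where $R$ is a uniformly random subset of $[n]$. This is nondecreasing in $J$. If $|J|\le n/10$, then $n-|J\cup R|\ge n/3$ except with exponentially small probability, so $\mathcal E_i(J)\le4K^2$ by (\ref{sup}).

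For $S\subseteq J$, let $f^S=\sqrt n\,\mathbf 1_{F_i(S,J)}$ be the corresponding restriction of $f$. If $J'\supseteq J$ and $S$ is a $p$-biased subset of $J$, then
\begin{equation}\label{split}
\mathcal E_i(J')=\EE_S\sum_{T\subseteq[n]\setminus J}2^{-|T\setminus J'|}\widehat{f^S}(T)^2 .
\end{equation}
Call $S$ \emph{bad for $i$} if $I_{v(S)}(f^S)>\alpha$ for some vertex $v(S)\notin J$.

Start with $J=\emptyset$. Whenever the bad sets for some $i$ have biased measure more than $\beta/2$, add to $J$ one vertex $v(S)$ for each of them. For each such $S$, this at least doubles the weight in (\ref{split}) of every $T$ containing $v(S)$. So $\mathcal E_i$ increases by at least $\alpha\beta/2$. A step adds at most $2^{|J|}$ vertices. Hence, for large $n$, the process stops within $8tK^2/(\alpha\beta)$ steps, at a set $J$ whose size is bounded independently of $n$.

The law of $A_i\cap J$ is within $o(1)$ of the biased law, so $A_i\cap J$ is bad for $i$ with probability at most $\beta$. Suppose that $S$ is not bad for $i$. Then the function $\sqrt{n-|J|}\,\mathbf 1_{F_i(S,J)}$ has all $I_v$ at most $\alpha$, and $\big|k_i-|S|-p(n-|J|)\big|\le|J|$. By Lemma \ref{influence}, $F_i(S,J)$ is $\beta$-smooth. \qed

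\section{Densities along a random partition}

Fix $t\ge2$, $\varepsilon\in(0,1)$ and positive reals $p_1,\ldots,p_t$ with $\sum_ip_i\le1$. Put $\sigma_i=\sigma(p_i)$ and $p_*=\min_ip_i$. We call $\cF=\{F_1,\ldots,F_t\}$, where $F_i\subseteq\binom{[n]}{k_i}$, a \emph{$\beta$-good family} if $n\ge1/\beta$, $\sum_ik_i\le n$, and for all $i$,
\[
|k_i/n-p_i|\le\beta,\qquad \mu(F_i)>\varepsilon,\qquad F_i\text{ is $\beta$-smooth}.
\]
In this section we assume that $\sum_ip_i=1$, and study good families with
\begin{equation}\label{cond}
\sum_{i=1}^t\sigma_i\Phi^{-1}\big(\mu(F_i)-\varepsilon\big)\ge0 .
\end{equation}

We first truncate $\Phi^{-1}$. Let $b=\varepsilon/2$, and choose $0<a\le b/2$ so small that
\begin{equation}\label{a}
\sigma_i\Phi^{-1}(2a)+t\,\Phi^{-1}(1-b)<0\quad\text{for all }i .
\end{equation}
For $z\in[0,1]$ and $x\in[0,1]^t$, define
\[
\psi(z)=\Phi^{-1}\big(a+(1-a-b)z\big),\qquad V(x)=\sum_{i=1}^t\sigma_i\psi(x_i).
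\]
The function $\psi$ is infinitely differentiable on $[0,1]$, with $\psi'>0$ and $|\psi|\le U:=-\Phi^{-1}(a)$. Since $\Phi''(z)=-z\Phi'(z)$,
\begin{equation}\label{ode}
\psi''=\psi\cdot(\psi')^2 .
\end{equation}

\begin{lemma}\label{potential}
Let $s=\frac\varepsilon2\sum_i\sigma_i$.
\begin{itemize}
\item[(i)] If (\ref{cond}) holds, then $V(\mu(F_1),\ldots,\mu(F_t))\ge2s$.
\item[(ii)] If $V(x)>0$, then $x_i\ge a$ for all $i$, and $x_i+x_\ell\ge1+a$ for some $i\ne\ell$.
\end{itemize}
\end{lemma}

\pf We have $a+(1-a-b)z\ge z-\varepsilon/2$ and $(\Phi^{-1})'\ge\sqrt{2\pi}>2$. Hence $\psi(z)\ge\Phi^{-1}(z-\varepsilon)+\varepsilon$ for $z>\varepsilon$, which gives (i).

Now let $V(x)>0$. By (\ref{a}), no $x_i$ is less than $a$. Choose $i$ with $\psi(x_i)$ largest, so that $\psi(x_i)>0$. The numbers $\sigma_1,\ldots,\sigma_t$ are the standard deviations of $t$ indicator variables whose sum is $1$. Therefore $\sigma_i\le\sum_{\ell\ne i}\sigma_\ell$. If $\psi(x_\ell)\le-\psi(x_i)$ for all $\ell\ne i$, this would give $V(x)\le0$. So $\psi(x_i)+\psi(x_\ell)>0$ for some $\ell\ne i$. By the symmetry of $\Phi$, this means that $2a+(1-a-b)(x_i+x_\ell)>1$. Hence $x_i+x_\ell>1+b-a\ge1+a$. \qed

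Let $(A_1,\ldots,A_t)$ be a uniformly random tuple of pairwise disjoint sets with $|A_i|=k_i$, and let $v_1,\ldots,v_n$ be an independent random ordering. Write $M_{i,j}$ and $\pi_{i,j}$ for the quantities of Section 2 associated with $F_i$ and $A_i$. Given the ordering and all the sets $A_\ell\cap R_j$, the set $A_i\setminus R_j$ is uniform among the subsets of $[n]\setminus R_j$ of its size. So $M_{i,j}$ is still the conditional probability that $A_i\in F_i$.

The next lemma is the main step. It is essential that $c$ does not depend on $\eta$. The idea of applying a rapidly growing function to $V$ comes from the proof of Ehrhard's inequality by Neeman and Paouris \cite{NP}; see also the stochastic proof by van Handel \cite{vH}. Expanding one coordinate at a time is in the spirit of De, Mossel and Neeman \cite{DMN}.

\begin{lemma}\label{drift}
There exists $c=c(p_1,\ldots,p_t,\varepsilon)>0$ such that, for every $\eta>0$, the following holds when $\beta$ is sufficiently small. Let $\cF$ be a $\beta$-good family satisfying (\ref{cond}), and let $N\le(1-\eta)n$. Then, with probability at least $c$,
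\begin{equation}\label{event}
M_{i,N}\ge c\ \text{ for all }i,\qquad\text{and}\qquad M_{i,N}+M_{\ell,N}\ge1+c\ \text{ for some }i\ne\ell .
\end{equation}
\end{lemma}

\pf Put $V_j=V(M_{1,j},\ldots,M_{t,j})$ and
\[
\lambda=\frac1{p_*}\left(1+U+\frac{2tU^2}s\right).
\]
Let $0<\tau\le p_*/2$ be a small constant, to be fixed below. Both $\tau$ and the implied constants will depend only on $p_1,\ldots,p_t$ and $\varepsilon$.

Condition on the ordering and on all the sets $A_i\cap R_{j-1}$. If $0<\pi_{i,j}<1$, let $d_i$ be the value of $M_{i,j}$ when $v_j\in A_i$ minus its value when $v_j\notin A_i$. Then
\[
M_{i,j}-M_{i,j-1}=d_i\xi_i,\qquad\text{where }\ \xi_i=\mathbf 1_{\{v_j\in A_i\}}-\pi_{i,j}.
\]
Call step $j$ \emph{tame} if $|\pi_{i,j}-p_i|\le\tau$ and $|d_i|\le\tau$ for all $i$. Whether this holds is determined by the conditioning.

We claim that if step $j$ is tame and $V_{j-1}\ge s$, then the conditional expectation of $e^{\lambda(V_j-V_{j-1})}$ is at least $1$. Write $u_i=\psi(M_{i,j-1})$ and $y_i=\sigma_i\psi'(M_{i,j-1})d_i$, and let $|y|$ be the Euclidean norm of $y$. Then $|y|=O(\tau)$ and $d_i=O(|y|)$. By Taylor's theorem and (\ref{ode}),
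\[
V_j-V_{j-1}=\sum_iy_i\xi_i+\frac12\sum_i\frac{u_i}{\sigma_i}y_i^2\xi_i^2+O(|y|^3).
\]
Put $\bar y=\sum_ip_iy_i$ and $w_i=y_i-\bar y$. We have $\EE\xi_i=0$ and $\EE\xi_i^2=\sigma_i^2+O(\tau)$. The events $v_j\in A_i$ are disjoint and $\sum_ip_i=1$, so
\[
\EE\Big(\sum_iy_i\xi_i\Big)^2=\sum_i\pi_{i,j}y_i^2-\Big(\sum_i\pi_{i,j}y_i\Big)^2=\sum_ip_iw_i^2+O(\tau|y|^2).
\]
Consequently,
\begin{equation}\label{step}
\EE\, e^{\lambda(V_j-V_{j-1})}=1+\frac\lambda2\left(\sum_i\sigma_iu_iy_i^2+\lambda\sum_ip_iw_i^2\right)+O(\tau|y|^2).
\end{equation}
Since $\sum_i\sigma_iu_i=V_{j-1}\ge s$ and $|\sigma_iu_i|\le U$,
\[
\sum_i\sigma_iu_i(\bar y+w_i)^2\ \ge\ s\bar y^2-2U\sqrt t\,|\bar y||w|-U|w|^2\ \ge\ \frac s2\bar y^2-\left(U+\frac{2tU^2}s\right)|w|^2 .
\]
By the choice of $\lambda$, the bracket in (\ref{step}) is at least $\frac s2\bar y^2+|w|^2$. As $|y|^2\le2t\bar y^2+2|w|^2$, this term dominates the error when $\tau$ is small enough. The claim follows.

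Let $T$ be the first $j\ge0$ such that $j=N$, or $V_j\le s$, or step $j+1$ is not tame. By the claim, $e^{\lambda V_{\min\{j,T\}}}$ is a submartingale. Hence, by Lemma \ref{potential}(i),
\[
e^{2\lambda s}\le\EE\, e^{\lambda V_T}\le e^{\lambda s}+e^{\lambda tU}\,\PP(V_T>s).
\]
So $\PP(V_T>s)\ge2c_1$, where $c_1=\frac12e^{-\lambda tU}(e^{2\lambda s}-e^{\lambda s})>0$.

Now let $\beta$ be small in terms of $\eta$, $\tau$ and $c_1$, so that $n\ge1/\beta$ is large. By Observation 1, with probability at least $1-c_1/2$ we have $|\pi_{i,j}-p_i|\le\tau$ for all $i$ and all $j\le N$. In that case $|\xi_i|\ge p_*/2$ at each of these steps. A step that is not tame then changes some $M_{i,j}$ by more than $\tau p_*/2\ge\beta$. By smoothness, the probability of such a change is at most $t\beta\le c_1/2$.

Thus, with probability at least $c_1$, the first $N$ steps are tame and $V_T>s$. This forces $T=N$, and so $V_N>0$. By Lemma \ref{potential}(ii), we may take $c=\min\{c_1,a\}$. \qed

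\section{Smooth case}

We keep the random sets and ordering of Section 3. Fix $N<N'<n$, let $\cG$ be the information given by $v_1,\ldots,v_N$ and the sets $A_i\cap R_N$, and put
\[
\Delta_i=\EE\big[(M_{i,N'}-M_{i,N})^2\,\big|\,\cG\big]^{1/2}.
\]
The $t$ events $A_i\in F_i$ may be far from independent given $\cG$, as the parity example in Section 1 shows. However, any $t-1$ of them are almost independent when the $\Delta_i$ are small.

\begin{lemma}\label{independent}
Suppose that $|A_i\setminus R_N|\ge n-N'$ for all $i$, a condition determined by $\cG$. Then, for every proper subset $I$ of $[t]$,
\[
\Big|\PP\big(A_i\in F_i\text{ for all }i\in I\,\big|\,\cG\big)-\prod_{i\in I}M_{i,N}\Big|\le\sum_{i\in I}\Delta_i .
\]
\end{lemma}

\pf We condition on $\cG$ throughout. Let $W=[n]\setminus R_N$. Take $i\in I$ and $\ell\notin I$, and put $A=A_i\cap W$, $A'=A_\ell\cap W$ and $B=A\cup A'$. Given $B$ and all $A_j$ with $j\ne i,\ell$, the set $A$ is a uniform subset of $B$ of the prescribed size. So the conditional probability that $A_i\in F_i$ is a function $\varphi(B)$. We show that
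\begin{equation}\label{phi}
\EE|\varphi(B)-M_{i,N}|\le\Delta_i .
\end{equation}
This allows us to replace the indicator of $A_i\in F_i$ by $M_{i,N}$ with an error of at most $\Delta_i$, and the lemma follows by induction on $|I|$.

Inequality (\ref{phi}) concerns only the law of $(A,A')$, which we generate as follows. Choose $A$ and an $(n-N')$-set $Z$ uniformly and independently in $W$. Then choose $A'$ uniformly among the subsets of $W\setminus A$ of the prescribed size that contain $Z\setminus A$. Such subsets exist by hypothesis. The procedure is invariant under permutations of $W$, so $(A,A')$ has the correct law. Also, $(A,Z)$ has the same law as $(A_i\cap W,[n]\setminus R_{N'})$. We may therefore regard $M_{i,N'}$ as the probability that $A_i\in F_i$ given $Z$ and $A\setminus Z$.

Given $A$ and $Z$, the set $B$ is uniform among the subsets of $W$ of its size that contain $A\cup Z$. This law depends only on $Z$ and $A\setminus Z$. Hence $B$ and $A\cap Z$ are independent given $Z$ and $A\setminus Z$. It follows that $\varphi(B)=\EE[M_{i,N'}\mid B]$, and Jensen's inequality gives (\ref{phi}). \qed

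\begin{lemma}\label{smooth}
Let $t\ge2$, $\varepsilon\in(0,1)$, and let $p_1,\ldots,p_t$ be positive reals. For all sufficiently small $\beta>0$, a $\beta$-good family $\cF$ satisfies $\rho(\cF)\ge\beta$ provided that
\begin{itemize}
\item[(i)] $\sum_ip_i=1$ and (\ref{cond}) holds; or
\item[(ii)] $\sum_ip_i<1$.
\end{itemize}
\end{lemma}

\pf Assume (i), and take $c$ from Lemma \ref{drift}. Let
\[
\gamma=\frac{c^t}{12t},\qquad L=\left\lceil\frac t{\gamma^2}\right\rceil,\qquad \eta_r=\frac12\left(\frac{p_*}4\right)^r,\qquad N_r=\lfloor(1-\eta_r)n\rfloor\quad(0\le r\le L).
\]
Let $\beta$ be sufficiently small in terms of these constants; in particular, Lemma \ref{drift} applies with $\eta=\eta_L$. Martingale increments are orthogonal, so
\[
\sum_{r<L}\sum_{i=1}^t\EE(M_{i,N_{r+1}}-M_{i,N_r})^2\le t .
\]
Choose $r<L$ for which the inner sum is at most $\gamma^2$, and put $N=N_r$ and $N'=N_{r+1}$. Then $\EE\Delta_i\le\gamma$ for all $i$. By Observation 1, with probability at least $1-c/2$ we have, for all $i$,
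\[
|A_i\setminus R_N|\ge(p_*-\beta)\eta_rn-n^{2/3}\ge\eta_{r+1}n+1\ge n-N' .
\]
Let $E$ be the event that both (\ref{event}) and the hypothesis of Lemma \ref{independent} hold. It is determined by $\cG$, and $\PP(E)\ge c/2$.

Fix an outcome of $\cG$ in $E$, and let $i,\ell$ be as in (\ref{event}). Writing $Y_j$ for the indicator of $A_j\in F_j$, we have
\[
\prod_{j=1}^tY_j\ge(Y_i+Y_\ell-1)\prod_{j\ne i,\ell}Y_j .
\]
The right side expands into three products, each of at most $t-1$ indicators. By Lemma \ref{independent},
\[
\EE\Big[\prod_jY_j\,\Big|\,\cG\Big]\ge(M_{i,N}+M_{\ell,N}-1)\prod_{j\ne i,\ell}M_{j,N}-3\sum_j\Delta_j\ge c^{t-1}-3\sum_j\Delta_j .
\]
Therefore $\rho(\cF)\ge c^t/2-3t\gamma=c^t/4\ge\beta$.

Now assume (ii). Let $p_{t+1}=1-\sum_{i\le t}p_i$, $k_{t+1}=n-\sum_{i\le t}k_i$ and $F_{t+1}=\binom{[n]}{k_{t+1}}$. Adding $F_{t+1}$ to $\cF$ does not change $\rho$. Choose $0<\varepsilon'\le\varepsilon/2$ so small that
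\[
\sum_{i\le t}\sigma_i\Phi^{-1}(\varepsilon/2)+\sigma(p_{t+1})\Phi^{-1}(1-\varepsilon')\ge0 .
\]
With $\varepsilon'$ in place of $\varepsilon$, the enlarged family is $t\beta$-good and satisfies (\ref{cond}). So (i) applies to it. \qed

\section{General case}

We now combine Lemmas \ref{sections} and \ref{smooth}. Given the sets $A_i\cap J$, the sets $A_i\setminus J$ form a uniformly random disjoint tuple in $[n]\setminus J$. Hence
\begin{equation}\label{average}
\rho(\cF)=\EE\,\rho\big(\{F_1(A_1\cap J,J),\ldots,F_t(A_t\cap J,J)\}\big).
\end{equation}

\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that the theorem fails for some $t$ and $\varepsilon$. Take a counterexample for each $C=1,2,\ldots$, and pass to a subsequence on which $k_i/n\to p_i$ for all $i$. Then $\varepsilon\le p_i\le1-\varepsilon$ and $\sum_ip_i\le1$. We consider a sufficiently late member of this sequence.

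Let $\varepsilon'=\varepsilon/10$, and take $\beta\le\varepsilon'$ from Lemma \ref{smooth}, applied with $p_1,\ldots,p_t$ and $\varepsilon'$. Take $J$ from Lemma \ref{sections}; its size is at most a constant $C_0$. By the central limit theorem, there is a constant $h$ such that, for all $i$ and all real $u$,
\begin{equation}\label{clt}
\Big|\PP\big(\mathrm{Bin}(h,p_i)\ge p_ih-\sigma_iu\sqrt h\big)-\Phi(u)\Big|\le\varepsilon' .
\end{equation}
Let $H$ be any $h$-set disjoint from $J$. Let $\mathcal S_i$ consist of the sets $S\subseteq J$ for which $F_i(S,J)$ is $\beta$-smooth and has density more than $\varepsilon'$. Define
\[
\theta_i(S)=\begin{cases}p_ih-\sigma_i\sqrt h\;\Phi^{-1}\big(\mu(F_i(S,J))-\varepsilon'\big)&\text{if }S\in\mathcal S_i,\\ \infty&\text{otherwise,}\end{cases}
\]
and let $G_i=T_{k_i}(J,H,\theta_i)$. We verify (i) and (ii), which gives a contradiction once $C\ge\max\{C_0,h\}$.

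Suppose that $e_1,\ldots,e_t$ is a rainbow matching of $\{G_1,\ldots,G_t\}$, and put $S_i=e_i\cap J$. Then $S_i\in\mathcal S_i$ and $\sum_i(k_i-|S_i|)\le n-|J|$. So the sections $F_i(S_i,J)$ form a $\beta$-good family. If $\sum_ip_i=1$, then the inequality
\[
\sum_i\theta_i(S_i)\le\sum_i|e_i\cap H|\le h
\]
says exactly that these sections satisfy (\ref{cond}) with $\varepsilon'$. Thus, whether or not $\sum_ip_i=1$, Lemma \ref{smooth} shows that they have $\rho\ge\beta$. The event that $A_i\cap J=S_i$ for all $i$ has positive probability. Exposing $J$ one vertex at a time shows that this probability is at least $n^{-|J|}$. By (\ref{average}), $\rho(\cF)\ge\beta n^{-C_0}\ge n^{-C}$, contrary to the hypothesis. This proves (i).

Given $A_i\cap J=S$, the law of $|A_i\cap H|$ is within $o(1)$ of $\mathrm{Bin}(h,p_i)$. So (\ref{clt}) gives $|\mu(F_i(S,J))-\mu(G_i(S,J))|\le3\varepsilon'$ for all $S\in\mathcal S_i$. For $S\notin\mathcal S_i$ the section $G_i(S,J)$ is empty, and the corresponding sections of $F_i$ have at most $(\beta+\varepsilon')\binom n{k_i}$ edges in total. Since $4\varepsilon'+\beta\le\varepsilon$, (ii) follows. \qed

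\noindent\textbf{Proof of Theorem \ref{regular}.}
Otherwise there is a sequence of counterexamples with $m,n\to\infty$, $\delta\to0$ and $k_i/n\to p_i$. Take $\beta\le1/(2t)$ from Lemma \ref{smooth}, applied with $p_1,\ldots,p_t$ and $\varepsilon/3$, and take $J$ from Lemma \ref{sections}. Eventually $|J|\le m$ and $\delta\le\varepsilon/3$, so every section of $F_i$ over $J$ has density at least $\mu(F_i)-\varepsilon/3$.

The numbers $\Phi^{-1}(\mu(F_i)-2\varepsilon/3)$ are bounded, and they exceed $\Phi^{-1}(\mu(F_i)-\varepsilon)$ by at least $\varepsilon/3$. Since $\sigma(k_i/n)\to\sigma_i>0$, (\ref{eb}) implies that eventually
\[
\sum_i\sigma_i\Phi^{-1}\big(\mu(F_i)-2\varepsilon/3\big)\ge0 .
\]
Hence Lemma \ref{smooth} applies to the sections $F_i(A_i\cap J,J)$ whenever they are all $\beta$-smooth. This happens with probability at least $1-t\beta\ge1/2$. By (\ref{average}), $\rho(\cF)\ge\beta/2$, which contradicts $\rho(\cF)<\delta\to0$. \qed

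\noindent\textbf{Proof of Corollary \ref{transitive}.}
Every term in (\ref{eb}) is nonnegative. So it suffices to show that, for fixed $m,\delta$ and large $n$, a vertex-transitive $k$-graph $F$ with $\varepsilon\le k/n\le1-\varepsilon$ is $(m,\delta)$-regular.

Let $S\subseteq J$ with $1\le|J|\le m$, and fix a large integer $L$. The image of $J$ under a uniformly random automorphism meets a given set of at most $Lm$ vertices with probability at most $Lm^2/n<1$. We can therefore choose images $(S_1,J_1),\ldots,(S_L,J_L)$ of $(S,J)$ under automorphisms, with $J_1,\ldots,J_L$ pairwise disjoint.

Let $A$ be a uniformly random $k$-set. The events $A\cap J_r=S_r$ have a common probability $q\ge\varepsilon^m-o(1)$, and their pairwise covariances are $o(1)$. Thus the average $Y$ of their indicators has variance at most $1/L+o(1)$. It follows that
\[
q\,\big|\mu(F(S,J))-\mu(F)\big|=\big|\mathrm{Cov}(\mathbf 1_F(A),Y)\big|\le\sqrt{1/L+o(1)} .
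\]
For $L>4\delta^{-2}\varepsilon^{-2m}$ and large $n$, this gives $|\mu(F(S,J))-\mu(F)|\le\delta$. \qed

\noindent\textbf{Proof of Corollary \ref{count}.}
Take $C$ from Theorem \ref{main}, increased if necessary so that $\varepsilon C\ge\max\{K_0,2\}$. If $\rho(\cF)<n^{-C}$, that theorem gives $k$-graphs $G_1,\ldots,G_t$ with no rainbow matching and with $|G_i|>M(n,k,t)$ for all $i$. This contradicts Theorem \ref{ling}. \qed

\section{Conclusion}

For a fixed number of hypergraphs of linear uniformities, Theorem \ref{main} shows that the hypergraphs $T_k(J,H,\theta)$ account asymptotically for every density vector that permits no rainbow matching. Theorem \ref{regular} determines these vectors in the $(m,\delta)$-regular case. We have not solved the remaining optimization over the functions $\theta_i$, and we have no useful bound on $|J|$. Our results are asymptotic, so they do not settle the finitely many cases of Erd\H{o}s's conjecture left open in \cite{IKK,Ling}.

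We expect that the symmetry in Corollary \ref{transitive} can be weakened to equality of the vertex degrees.

\begin{conjecture}
Let $t\ge3$ and $\varepsilon>0$, and let $k$ be sufficiently large. If each of $F_1,\ldots,F_t\subseteq\binom{[kt]}k$ has all its vertex degrees equal and has density at least $1/2+\varepsilon$, then $\{F_1,\ldots,F_t\}$ has a rainbow matching.
\end{conjecture}

\end{document}
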